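\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sF}{{\mathcal F}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}

\title[Quasi-algebraic closure does not descend]{Quasi-algebraic closure
does not descend along quadratic extensions}
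\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a nonreal field $K$ of characteristic zero which is not
$C_1$, although every quadratic extension of $K$ is $C_1$. One of these
extensions is $K(\sqrt{-1})$. There is a smooth sextic hypersurface in
$\mathbb P^8_K$ with no rational point, while over each quadratic
extension of $K$ every smooth projective rationally connected variety
has a rational point. It follows that the going-down problem for
$C_i$ fields has a negative answer for every $i\ge 1$.
\end{abstract}
\maketitle

\section{Introduction}

In his thesis, Lang \cite{La52} called a field $K$ a $C_i$ field if
every form over $K$ of degree $d\ge 1$ in more than $d^i$ variables has
a nontrivial zero. The $C_0$ fields are the algebraically closed ones.
The $C_1$ fields are Artin's quasi-algebraically closed fields. They
include finite fields, by Chevalley, and function fields of curves over
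algebraically closed fields, by Tsen. These conditions go up well. Lang
and Nagata \cite{Na} proved that an extension of transcendence degree
$r$ of a $C_i$ field is $C_{i+r}$. In particular, a finite extension of
a $C_i$ field is $C_i$.

In the other direction, an ordering is an obstruction, since an ordered
field is not $C_i$ for any $i$. So one restricts to nonreal fields,
those in which $-1$ is a sum of squares, and arrives at the
\emph{going-down problem}:
\begin{quote}
If a nonreal field $K$ has a finite extension which is $C_i$, is $K$
itself $C_i$?
\end{quote}
Bevelacqua and Motley \cite{BM} made a study of questions of this kind.
They proved going-down theorems for the extensions $K(t)/K$ and
$K((t))/K$, obtained partial results and made conjectures for algebraic
extensions, and pointed out the connection with a conjecture of Lang
\cite{La53}. That conjecture asserts that a nonreal function field of
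transcendence degree $i$ over a real closed field is $C_i$. It is an
instance of going down from $K(\sqrt{-1})$ to $K$.

There is good evidence for a positive answer. The case $i=0$ is the
theorem of Artin--Schreier. The analogous statement for cohomological
dimension is a theorem of Serre \cite{Se}. Beraldo \cite{Be} has
recently proved Lang's conjecture over $\R$, and Wu \cite{Wu} has shown
that rationally connected varieties over the function field of a real
curve without real points have rational points.

When $i=1$, Serre's theorem removes the usual sources of
counterexamples. A nonreal field of characteristic zero with a $C_1$
finite extension has cohomological dimension at most $1$, so neither
quadratic forms nor division algebras can show that it fails to be
$C_1$. Fields of cohomological dimension $1$ which are not $C_1$ were
constructed by Ax \cite{Ax} and by Colliot-Th\'el\`ene and Madore
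\cite{CM}. Those constructions control Galois cohomology. The
going-down problem asks for control of all forms, of all degrees, over a
finite extension.

We show here that the answer is negative for $i=1$, already for the
extension $K(\sqrt{-1})/K$. A negative answer for every $i\ge1$
follows.

Our field, like that of Ax, is a field of Puiseux series with restricted
denominators, and our anisotropic form has the same shape as his. Two
things have to be supplied. The first is a condition on the residue
field which makes such a field $C_1$. The condition is that an odd Euler
characteristic of a coherent sheaf forces a rational point. It is a
$2$-primary form of the divisibility of Euler characteristics by the
index, which Esnault, Levine and Wittenberg \cite{ELW} proved over
$\mathbb C((t))$. (For divisible value groups, transfer theorems for
points on rationally connected varieties are due to Kartas \cite{Ka}.)
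The second is a residue field which violates this condition, while all
its proper finite extensions satisfy it. We obtain one by adjoining
points of Weil restrictions, the method by which Srinivasan \cite{Sr}
showed that ampleness of fields does not descend. The obstruction which
survives is the torsor $\Pic^1$ of a curve of genus two, and the
property of that torsor which we use comes from Poonen and Stoll
\cite{PS}.

\section{Statement of results: the $C_1$ case}

All fields have characteristic zero. A form is \emph{anisotropic} if it
has no nontrivial zero. We call a variety $X$ over a field
\emph{$\sO$-acyclic} if it is smooth, projective and geometrically
connected, and $H^j(X,\sO_X)=0$ for all $j>0$. Rational connectedness
always refers to the variety over an algebraic closure. Smooth
projective rationally connected varieties are $\sO$-acyclic, by
\cite{KoRC}, IV.3.8, and Hodge symmetry.

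\begin{thm}\label{main}
Let $F$ be a field containing a primitive cube root of unity, and let
$c\in F$ be a nonsquare. There is an extension field $K$ of $F$, in
which $c$ is still a nonsquare, with the following properties.
\begin{itemize}
\item[1)] There is a nonsingular anisotropic form of degree $6$ in $9$
variables over $K$.
\item[2)] If $L/K$ is a finite extension of even degree, then every
$\sO$-acyclic variety over $L$ has an $L$-point.
\item[3)] A finite extension $L$ of $K$ is $C_1$ if and only if $[L:K]$
is even.
\end{itemize}
\end{thm}

The field $K$ is nonreal, because $-1=\omega^2+(\omega^2)^2$ for a
primitive cube root of unity $\omega$. The choice $F=\Q(\omega)$,
$c=-1$ gives the field described in the abstract.

Theorem \ref{main} rests on two independent results. For a coherent
sheaf $\sF$ on a proper scheme $Y$ over a field $k$, write
\begin{equation}
\chi(Y,\sF)=\sum_j(-1)^j\dim_kH^j(Y,\sF).
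\end{equation}
We say that $k$ has \emph{property $(\chi)$} if every proper $k$-scheme
which carries a coherent sheaf of odd Euler characteristic has a
$k$-point.

With $F$ and $c$ as in Theorem \ref{main}, let $a_0,\ldots,a_5$ be
indeterminates, and put
\begin{equation}\label{curve}
k_0=F(a_0,\ldots,a_5),\qquad f(x)=cx^6+a_5x^5+\cdots+a_1x+a_0.
\end{equation}
Let $C/k_0$ be the smooth projective curve of genus two with affine
equation $y^2=f(x)$.

\begin{thm}\label{residue}
There is an extension field $k$ of $k_0$ such that
\begin{itemize}
\item[1)] $C(k)$ is empty,
\item[2)] the degree of every finite extension of $k$ is a power of $2$,
\item[3)] every finite extension $l\ne k$ of $k$ has property $(\chi)$.
\end{itemize}
\end{thm}

The field $k$ itself does not have property $(\chi)$, since
$\chi(C,\sO_C)=-1$.

For any field $k$, define
\begin{equation}
k\{t\}:=\text{the algebraic closure of $k(t)$ in }
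\bigcup_{3\nmid m}k((t^{1/m})).
\end{equation}
This is the union, over $m$ prime to $3$, of the fraction fields of the
henselizations of the rings $k[t^{1/m}]$ at the origin. It carries a
henselian valuation $v$ with $v(t)=1$. The residue field is $k$, and the
value group is the group $\Z_{(3)}$ of rational numbers with denominator
prime to $3$.

\begin{thm}\label{transfer}
Let $k$ be a field which has property $(\chi)$ and contains a primitive
cube root of unity. Then every $\sO$-acyclic variety over $k\{t\}$ has a
rational point.
\end{thm}

\section{The proof of Theorem \ref{residue}}

Let $J=\Pic^0_{C/k_0}$ be the Jacobian of $C$, and let $\theta$ be the
N\'eron--Severi class of its principal polarization. Let
$T=\Pic^1_{C/k_0}$. This is a torsor under $J$, and it contains $C$ as a
divisor of class $\theta$. The canonical class $K_C$ is a rational point
of $\Pic^2_{C/k_0}$, so
\begin{equation}\label{two}
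2[T]=0\quad\text{in } H^1(k_0,J).
\end{equation}

\begin{lem}\label{generic}
The geometric N\'eron--Severi group of $J$ is $\Z\theta$, and $T(k_0)$
is empty.
\end{lem}

\begin{proof}
The Galois group of $f$ over $k_0$ is $S_6$. Zarhin \cite{Za} proved
that if a polynomial $f$ of degree $n\ge5$ in characteristic zero has
Galois group $S_n$, then the Jacobian of $y^2=f(x)$ has geometric
endomorphism ring $\Z$. The principal polarization embeds the
N\'eron--Severi group in this ring and sends $\theta$ to $1$. This gives
the first assertion.

The ring $k_0[x,y]/(y^2-f)$ is a localization of
\[
F[a_0,\ldots,a_5,x,y]/(y^2-f)\cong F[a_1,\ldots,a_5,x,y],
\]
so it is factorial. As $c$ is not a square in $k_0$, the complement in
$C$ of this affine curve is one closed point of degree $2$, and that
point is a canonical divisor. Hence $\Pic(C)=\Z K_C$. In the exact
sequence
\[
0\to\Pic(C)\to\Pic_{C/k_0}(k_0)\to\Br(k_0),
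\]
the image of the last map is killed by $2$, because $C$ has a closed
point of degree $2$. So a point $\xi\in T(k_0)$ would satisfy
$2\xi\in\Pic(C)$, and therefore $2\xi=K_C$. It would be a rational theta
characteristic. But the sixteen theta characteristics of $C$ correspond,
compatibly with the Galois action, to the partitions of the six roots of
$f$ into two sets of odd cardinality, and $S_6$ fixes no such partition.
\end{proof}

Call an extension field $k$ of $k_0$ \emph{admissible} if $T(k)$ is
empty. We shall adjoin to $k_0$ all the points which can be adjoined
without losing admissibility. The next two statements show that there
are many of them.

\begin{lem}\label{torsor}
Let $l$ be an extension field of $k_0$, and let $P$ be a torsor under
$J_l$ which carries a coherent sheaf of odd Euler characteristic. Then
there is an odd integer $m$ such that $m[P]$ is equal to $0$ or to
$[T_l]$ in $H^1(l,J)$.
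\end{lem}

\begin{proof}
The Grothendieck group of coherent sheaves on $P$ is generated by the
structure sheaves of integral closed subschemes. So $\chi(D,\sO_D)$ is
odd for some integral closed $D\subset P$. We have $D\ne P$, since
$\chi(P,\sO_P)=0$. If $D$ is a closed point, then its degree $m$ is odd,
and $m[P]=0$.

Suppose that $D$ is a curve. By Lemma \ref{generic} its geometric
N\'eron--Severi class is $m\theta$ for some integer $m$. By
Riemann--Roch,
\[
\chi(D,\sO_D)=-\chi(P,\sO_P(-D))=-\tfrac12(D\cdot D)=-m^2,
\]
so $m$ is odd.

We now use the following calculation, cf.\ \cite{PS}, \S4. Let $\sL$ be
a line bundle on a $J_l$-torsor $P'$. Let $\lambda\in\NS(J_{\bar l})$ be
its class, and let $\varphi_\lambda:J_l\to J_l^\vee$ be the associated
homomorphism. For $x\in P'(\bar l)$, let
$\iota_x:J_{\bar l}\to P'_{\bar l}$ be the map $a\mapsto a+x$. Then
$x\mapsto[\iota_x^*\sL]$ is a Galois equivariant map from $P'(\bar l)$
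to the set of line bundles of class $\lambda$ on $J_{\bar l}$, and
\[
[\iota_{a+x}^*\sL]=[\iota_x^*\sL]+\varphi_\lambda(a).
\]
It follows that
\begin{equation}\label{boundary}
(\varphi_\lambda)_*[P']=\partial(\lambda)\quad\text{in }H^1(l,J^\vee),
\end{equation}
where $\partial$ is the connecting homomorphism of the sequence of
Galois modules
$0\to J^\vee(\bar l)\to\Pic(J_{\bar l})\to\NS(J_{\bar l})\to0$.
Applying \eqref{boundary} to $(P,\sO(D))$ and to $(T_l,\sO(C_l))$, we
find
\[
(\varphi_\theta)_*(m[P])=\partial(m\theta)=m\,\partial(\theta)
=(\varphi_\theta)_*(m[T_l]).
\]
As $\varphi_\theta$ is an isomorphism, $m[P]=m[T_l]$. This equals
$[T_l]$ by \eqref{two}.
\end{proof}

\begin{prop}\label{weil}
Let $k$ be admissible, and let $l/k$ be a finite extension of even
degree. Let $W$ be a smooth projective geometrically connected
$l$-variety with $\chi(W,\sO_W)$ odd, and let $V=\Res_{l/k}W$ be its
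Weil restriction. Then the function field $k(V)$ is admissible.
\end{prop}

\begin{proof}
Over $\bar k$, the variety $V$ is the product of the conjugates
$W^\sigma$, where $\sigma$ runs over the $k$-embeddings of $l$ in
$\bar k$. So $V$ is smooth, projective and geometrically connected.
Suppose that $T$ has a $k(V)$-point. A rational map from a smooth
variety to a torsor under an abelian variety is a morphism, so we have a
$k$-morphism $V\to T_k$.

Let $\alpha:W\to A^1$ be the Albanese morphism of $W$, where $A^1$ is a
torsor under an abelian variety $A/l$. Over $\bar k$, the morphism
$\Res_{l/k}\alpha$ is the product of the $\alpha^\sigma$, which is the
Albanese morphism of $V_{\bar k}$. Thus $V\to T_k$ factors uniquely
through $\Res_{l/k}A^1$ over $\bar k$, and by uniqueness it does so over
$k$. The resulting morphism of torsors $\Res_{l/k}A^1\to T_k$ is
equivariant for a $k$-homomorphism
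\[
h:\Res_{l/k}A\to J_k.
\]
Over $\bar k$, the homomorphism $h$ is a sum of homomorphisms
$A^\sigma\to J_{\bar k}$. Since $h$ is Galois invariant, these are the
conjugates of a single $l$-homomorphism $\psi:A\to J_l$. In other words,
$h=\Tr\circ\Res_{l/k}\psi$, where $\Tr:\Res_{l/k}J_l\to J_k$ is the
trace.

Let $P=\psi_*A^1$ be the induced torsor under $J_l$. Shapiro's
isomorphism $H^1(k,\Res_{l/k}J_l)\cong H^1(l,J)$ carries
$[\Res_{l/k}P]$ to $[P]$, and it identifies $\Tr_*$ with corestriction.
Therefore
\begin{equation}\label{cores}
[T_k]=h_*[\Res_{l/k}A^1]=\cores_{l/k}[P].
\end{equation}

Let $\beta$ be the composite $W\to A^1\to P$. By the Leray spectral
sequence, one of the sheaves $R^j\beta_*\sO_W$ has odd Euler
characteristic. Let $m$ be the odd integer given by Lemma \ref{torsor}.
By \eqref{two} and \eqref{cores},
\[
[T_k]=m[T_k]=\cores_{l/k}(m[P]).
\]
The right side is either $0$ or $\cores_{l/k}[T_l]=[l:k]\,[T_k]$, and
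the latter is also $0$ because $[l:k]$ is even. So $T(k)$ is nonempty,
a contradiction.
\end{proof}

\begin{lem}\label{closed}
There is an admissible field $k$ such that every $k$-scheme of finite
type which has a point over some admissible extension of $k$ has a
$k$-point.
\end{lem}

\begin{proof}
The field $k_0$ is admissible by Lemma \ref{generic}, and the union of a
chain of admissible fields is admissible. Given an admissible field
$k_n$, well-order the set of isomorphism classes of $k_n$-schemes of
finite type, and run through it by transfinite recursion, taking unions
at limit ordinals. On reaching a scheme $V$, replace the current field
by an admissible extension over which $V$ has a point, if there is one,
and otherwise leave the field unchanged. Let $k_{n+1}$ be the union of
the fields obtained, and put $k=\bigcup_nk_n$.

A $k$-scheme $V$ of finite type comes from some $k_n$. If $V$ has a
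point over an admissible extension of $k$, then that extension was
available when $V$ was reached in the construction of $k_{n+1}$. So $V$
has a point over $k_{n+1}$.
\end{proof}

We claim that the field $k$ of Lemma \ref{closed} satisfies Theorem
\ref{residue}. Assertion 1) holds because $C\subset T$.

Let $k'/k$ be an extension of odd degree. By \eqref{two} and
restriction--corestriction, $k'$ is admissible. So $\Spec k'$ has a
$k$-point, and $k'=k$. Applying this to the fixed field of a $2$-Sylow
subgroup, we see that every finite Galois extension of $k$ has degree a
power of $2$. This proves assertion 2).

Now let $l\ne k$ be a finite extension of $k$. Its degree is even. Let
$Y$ be a proper $l$-scheme which carries a coherent sheaf of odd Euler
characteristic. Among the integral closed subschemes $D\subset Y$ with
$\chi(D,\sO_D)$ odd, choose one of least dimension. By d\'evissage,
every coherent sheaf on $Y$ whose support has dimension less than
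$\dim D$ has even Euler characteristic. By Chow's lemma and resolution
of singularities, there is a birational morphism $p:W\to D$ with $W$
smooth, connected and projective over $l$. The sheaves $p_*\sO_W/\sO_D$
and $R^jp_*\sO_W$, $j>0$, have supports of dimension less than $\dim D$.
Hence $\chi(W,\sO_W)$ is odd.

The degree over $l$ of the field $H^0(W,\sO_W)$ divides
$\chi(W,\sO_W)$, and it is a power of $2$. So it is $1$, and $W$ is
geometrically connected. By Proposition \ref{weil}, the variety
$V=\Res_{l/k}W$ has a point over an admissible extension of $k$, namely
its generic point. Thus $W(l)=V(k)$ is nonempty, and so is $Y(l)$. This
proves assertion 3), and with it Theorem \ref{residue}.

\section{The proof of Theorem \ref{transfer}}

In this section $k$ is any field which has property $(\chi)$ and
contains a primitive cube root of unity. Property $(\chi)$, applied to
finite $k$-schemes, shows that every polynomial of odd degree over $k$
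has a root in $k$. So $k$ contains all roots of unity of $3$-power
order.

Put $K=k\{t\}$, let $\sO_K$ be its valuation ring, and let $X/K$ be
$\sO$-acyclic. We shall make a cyclic $3$-group act on a model of $X$,
find a rational fixed point, and deduce from it a $K$-point of $X$. For
this way of relating fixed points on models to rational points, see
\cite{EN} and \cite{Ha}.

\subsection{The model}
The variety $X$ comes from a variety $X_M$ over a finite extension
$M\subset K$ of $k(t)$. For some $m$ prime to $3$, the field $M$ lies in
$k((t^{1/m}))$. We adjoin $t^{1/m}$ to $M$ and rename it $t$, which does
not change $K$. Then $v|_M$ is a discrete valuation with uniformizer $t$
and residue field $k$. So $M$ is the function field of a smooth
connected affine curve $B/k$ on which $t$ is regular and has a single
zero $b$. This zero is simple and $k$-rational, and
$\sO_{B,b}=M\cap\sO_K$.

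By resolution of singularities, there is a smooth connected $k$-variety
$\sX$, projective over $B$ with generic fibre $X_M$, whose fibre over
$b$ is supported on a divisor with strict normal crossings. Let $N$ be a
positive common multiple of $3$ and of the multiplicities of the
components of this fibre. Let $q\ge3$ be the largest power of $3$ which
divides $N$. Put
\begin{equation}
B'=\Spec\sO(B)[\tau]/(\tau^N-t),\qquad G=\mu_q(k).
\end{equation}
The curve $B'$ is smooth and connected. It has one point $b'$ over $b$,
which is $k$-rational and is defined by $\tau=0$. The group $G$ is
cyclic of order $q$. It acts on $B'$ over $B$ by
$\zeta\cdot\tau=\zeta\tau$, and the fixed subscheme is $b'$.

The scheme $\sX\times_BB'$ is flat over $B'$ with integral generic
fibre, so it is integral. By functorial resolution (\cite{KoRes}, 3.4.1
and 3.36) it has a projective $G$-equivariant resolution $\sY$, which is
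an isomorphism over the smooth locus. Let $\pi:\sY\to B'$ be the
projection. We have
\begin{equation}\label{acyclic}
\pi_*\sO_\sY=\sO_{B'},\qquad R^j\pi_*\sO_\sY=0\ \text{ for }j>0.
\end{equation}
Indeed, by Koll\'ar \cite{Ko}, Theorem 2.1, the higher direct images of
the canonical sheaf of a smooth projective variety under a surjective
morphism of projective varieties are torsion free. Apply this over
$\bar k$ to a smooth compactification of $\pi$. As $B'$ is a smooth
curve, all the sheaves $R^j\pi_*\omega_\sY$ are locally free. By
relative duality, so are all the sheaves $R^j\pi_*\sO_\sY$. Since the
generic fibre of $\pi$ is $\sO$-acyclic, \eqref{acyclic} follows.

\subsection{A rational fixed point}
Let $Z\subset\sY$ be the fixed subscheme of $G$. It is a closed
subscheme of the fibre over $b'$, so it is proper over $k$.

Let $R$ be the representation ring of $G$ over $k$, that is, the
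integral group ring of the character group of $G$. Let $\Lambda$ be the
Grothendieck group of $G$-equivariant coherent sheaves on $\sY$. It is
an $R$-module. Let $\Lambda_Z\subset\Lambda$ be the submodule generated
by the equivariant coherent $\sO_Z$-modules. Fix a character $\rho$ of
$G$ of order $3$. The next lemma is a form of the concentration theorem
of equivariant $K$-theory, cf.\ Thomason \cite{Th}. We include the short
proof.

\begin{lem}\label{conc}
For $n>\dim\sY$, we have $(1-\rho)^n\Lambda\subset\Lambda_Z$.
\end{lem}

\begin{proof}
Let $\Fil_n\subset\Lambda$ be the submodule generated by the sheaves
whose support has dimension less than $n$. Then $\Fil_0=0$, and
$\Fil_n=\Lambda$ for $n>\dim\sY$. So it is enough to prove
\begin{equation}\label{step}
(1-\rho)\Fil_n\subset\Fil_{n-1}+\Lambda_Z\qquad(n\ge1).
\end{equation}
Filter a sheaf by the powers of the ideal of its reduced support, and
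then restrict to the $G$-orbits of the components of that support. This
shows that $\Fil_n/\Fil_{n-1}$ is generated by classes of equivariant
coherent $\sO_S$-modules $\sF$, where $S\subset\sY$ is a reduced
$G$-stable closed subscheme of dimension $n-1$ whose components are
permuted transitively by $G$. Let $I$ be the kernel of the action of $G$
on $S$. If $I=G$, then $S\subset Z$ and $[\sF]\in\Lambda_Z$.

Suppose $I\ne G$. As $G$ is a cyclic $3$-group, $\rho$ is trivial on
$I$. As $G$ is abelian, an element which acts as the identity on one
component of $S$ lies in $I$. So the ring of rational functions on $S$
is a Galois algebra with group $G/I$ over its field of invariants. By
the normal basis theorem it contains an element $h\ne0$ with
$\zeta\cdot h=\rho(\zeta)h$ for all $\zeta\in G$. By transitivity, $h$
is nonzero on every component. Let $\mathfrak a\subset\sO_S$ be the
ideal of those $a$ for which $ah$ is regular. We have two equivariant
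maps
\[
\mathfrak a\otimes\sF\to\sF,\quad a\otimes s\mapsto as,
\qquad\quad
\mathfrak a\otimes\sF\otimes\rho\to\sF,\quad a\otimes s\mapsto(ah)s,
\]
and both are isomorphisms at the generic points of $S$. Hence
$[\sF]\equiv\rho\,[\sF]$ modulo $\Fil_{n-1}$. This proves \eqref{step}.
\end{proof}

\begin{prop}\label{fixed}
The scheme $Z$ has a $k$-point.
\end{prop}

\begin{proof}
Define an $R$-linear map $\delta:\Lambda\to R$ by
\begin{equation}
\delta(\sF)=\sum_{i,j}(-1)^{i+j}
\big[\Tor_i^{\sO_{B'}}(R^j\pi_*\sF,\,k(b'))\big].
\end{equation}
By \eqref{acyclic}, we have $\delta(\sO_\sY)=1$.

The group $G$ acts trivially on $Z$. So an equivariant coherent
$\sO_Z$-module is a direct sum
$\sF=\bigoplus_\eta\sF_\eta\otimes\eta$ over the characters $\eta$ of
$G$, where the $\sF_\eta$ are ordinary coherent sheaves on $Z$. Its
direct images under $\pi$ are killed by $\tau$. If $\nu$ is the
character by which $G$ acts on $\tau$, we get
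\[
\delta(\sF)=(1-\nu)\sum_\eta\chi(Z,\sF_\eta)\,\eta .
\]

Suppose that $Z(k)$ is empty. By property $(\chi)$, all the integers
$\chi(Z,\sF_\eta)$ are even, so $\delta(\Lambda_Z)\subset2R$. Lemma
\ref{conc} then gives
\[
(1-\rho)^n=\delta\big((1-\rho)^n[\sO_\sY]\big)\in2R
\]
for large $n$. But $R/2R$ is the group algebra over $\mathbb F_2$ of an
abelian group of odd order, so it is reduced, and $1-\rho$ is nonzero in
it. This is a contradiction.
\end{proof}

\subsection{From the fixed point to a rational point}
Choose $y\in Z(k)$, and let $z\in\sX(k)$ be its image. The point $z$
lies over $b$. There are a regular system of parameters
$x_1,\ldots,x_n$ of $\sO_{\sX,z}$ and a unit $u$ such that
\begin{equation}
t=u\,x_1^{m_1}\cdots x_r^{m_r},
\end{equation}
where $1\le r\le n$ and each $m_i$ is a positive divisor of $N$. Let
$d$ be the greatest common divisor of the $m_i$. We claim that
\begin{equation}\label{claim}
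u(z)\text{ is a $d$-th power in }k,\quad\text{and}\quad 3\nmid d.
\end{equation}
Consider the rational function
\[
\varepsilon=\tau^{N/d}\big/\,x_1^{m_1/d}\cdots x_r^{m_r/d}
\]
on $\sY$. It satisfies $\varepsilon^d=u$. As $\sO_{\sY,y}$ is normal,
$\varepsilon$ is a unit at $y$, and $u(z)=\varepsilon(y)^d$ with
$\varepsilon(y)\in k^\times$. The $x_i$ are $G$-invariant, so
$\zeta\cdot\varepsilon=\zeta^{N/d}\varepsilon$ for $\zeta\in G$.
Evaluation at the fixed point $y$ gives $\zeta^{N/d}=1$ for every
$\zeta\in G$. So $q$ divides $N/d$, which means that $3\nmid d$. This
proves \eqref{claim}.

Let $\sO^h$ be the henselization of $\sO_{\sX,z}$. By \eqref{claim} and
Hensel's lemma, $u=u_1^d$ for a unit $u_1\in\sO^h$. Write
$d=\sum e_im_i$ with $e_i\in\Z$, and replace $x_i$ by $u_1^{e_i}x_i$ for
$i\le r$. The new parameters identify $\sO^h$ with the henselization of
$k[x_1,\ldots,x_n]$ at the origin, and now
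\[
t=x_1^{m_1}\cdots x_r^{m_r}.
\]
By \eqref{claim}, some $m_i$ is prime to $3$, say $m_1$. Choose small
positive $w_2,\ldots,w_r\in\Z_{(3)}$, and define $w_1$ by
$\sum m_iw_i=1$. Then $w_1$ is also a positive element of $\Z_{(3)}$.
Since $\sO_K$ is henselian, the substitution
\[
x_i\mapsto t^{w_i}\quad(i\le r),\qquad x_i\mapsto0\quad(i>r)
\]
extends to a local $k$-homomorphism $\sO^h\to\sO_K$, which sends $t$ to
$t$. The ring $\sO_{B,b}$ has the same henselization as $k[t]_{(t)}$, so
the only local $k$-homomorphism $\sO_{B,b}\to\sO_K$ which sends $t$ to
$t$ is the inclusion. We have therefore constructed a $B$-morphism
$\Spec\sO_K\to\sX$. Its restriction to $\Spec K$ is a $K$-point of $X$.
This proves Theorem \ref{transfer}.

\section{The proof of Theorem \ref{main}}

The $C_1$ condition concerns singular hypersurfaces as well as smooth
ones. We pass to them by the following known consequence of the work of
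Hogadi and Xu.

\begin{lem}\label{HX}
Let $L$ be a field over which every smooth projective rationally
connected variety has a rational point. Then $L$ is $C_1$.
\end{lem}

\begin{proof}
Hogadi and Xu \cite{HX} prove the following in characteristic zero. If
a variety is projective over a smooth $L$-curve, with smooth rationally
connected generic fibre, then the fibre over any $L$-point contains a
geometrically irreducible, rationally connected closed $L$-subvariety.

Let $\Psi$ be a nonzero form of degree $d$ in $n>d$ variables. We may
assume $d\ge2$. The generic member of the pencil
$\Psi+s(x_1^d+\cdots+x_n^d)=0$ is a smooth Fano hypersurface, so it is
rationally connected (\cite{KoRC}, V.2.13). Apply the theorem to its
closure over the $s$-line, at $s=0$. We obtain a rationally connected
$L$-subvariety of the hypersurface $\Psi=0$. A resolution of this
subvariety has an $L$-point, whose image is a nontrivial zero of $\Psi$.
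\end{proof}

Let $k$ be the field of Theorem \ref{residue}, and put $K=k\{t\}$. If
$c$ were a square in $k$, the points of $C$ at infinity would be
$k$-rational. So $c$ is not a square in the residue field $k$, and hence
it is not a square in $K$.

We first prove assertion 1). With $f$ as in \eqref{curve}, put
\begin{gather}
H(x,y,z)=z^6-y^6f(x/y),\\
\Phi=H(x_0,y_0,z_0)+t\,H(x_1,y_1,z_1)+t^2H(x_2,y_2,z_2).
\end{gather}
As $f$ is separable of degree $6$, these are nonsingular forms of degree
$6$. The form $H$ is anisotropic over $k$. Indeed, a zero with $y\ne0$
would give the point $(x/y,z^3/y^3)$ of $C(k)$, and a zero with $y=0$
satisfies $z^6=cx^6$, whence $x=z=0$. It follows that for every nonzero
$(x,y,z)\in K^3$ we have
\[
v(H(x,y,z))=6\min(v(x),v(y),v(z))\in3\Z_{(3)}.
\]
So at a nonzero point of $K^9$, at least one of the three summands of
$\Phi$ is nonzero, and the nonzero summands have valuations in distinct
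classes modulo $3\Z_{(3)}$. Hence $\Phi$ is anisotropic over $K$.

We next determine the finite extensions $L$ of $K$. The valuation $v$
extends uniquely to $L$. Let $l$ be the residue field of $L$, and let
$e$ be the ramification index. As $K$ is henselian of residue
characteristic zero,
\begin{equation}\label{ef}
[L:K]=e\,[l:k].
\end{equation}
The value group of $L$ is a subgroup of $\Q$ which contains $\Z_{(3)}$
with index $e$. So $e$ is a power of $3$, and the value group is
$e^{-1}\Z_{(3)}$. By Hensel's lemma, $l$ lifts to a subfield of $L$
containing $k$, and $lK=l\{t\}$. Choose $s\in L$ with $v(s)=1/e$. By
Theorem \ref{residue}, 2), every polynomial of odd degree over $l$ has a
root in $l$. So the unit $s^e/t$ is an $e$-th power in $L$, again by
Hensel's lemma, and we may assume $s^e=t$. The polynomial $X^e-t$ is
irreducible over $l\{t\}$, so $L=l\{t\}(s)$ by \eqref{ef}. Finally, for
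$m$ prime to $3$, the elements $t^{1/e}$ and $t^{1/m}$ together generate
the same field as $t^{1/em}$. Thus
\begin{equation}\label{ext}
L\cong l\{s\}.
\end{equation}

Suppose that $[L:K]$ is even. Then $l\ne k$ by \eqref{ef}, so $l$ has
property $(\chi)$. It contains $F$, and hence a primitive cube root of
unity. By \eqref{ext} and Theorem \ref{transfer}, every $\sO$-acyclic
variety over $L$ has an $L$-point. This is assertion 2). By Lemma
\ref{HX}, the field $L$ is $C_1$.

Suppose that $[L:K]$ is odd. Then $l=k$, and \eqref{ext} shows that $L$
is isomorphic, as a field, to $K$. So $L$ is not $C_1$, by assertion 1).
This proves assertion 3), and completes the proof of Theorem \ref{main}.

\section{The $C_i$ case}

\begin{thm}\label{higher}
For every integer $i\ge1$, there is a nonreal field $K_i$ of
characteristic zero such that $K_i(\sqrt{-1})$ is $C_i$ and $K_i$ is not
$C_i$.
\end{thm}

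\begin{proof}
Let $K$ be the field of Theorem \ref{main} for $F=\Q(\omega)$ and
$c=-1$. Let $K_i$ be the rational function field over $K$ in $i-1$
variables. It is nonreal, since $K$ is. The field $K_i(\sqrt{-1})$ has
transcendence degree $i-1$ over the $C_1$ field $K(\sqrt{-1})$, so it is
$C_i$ by the theorem of Lang and Nagata.

If $\Psi$ is an anisotropic form of degree $6$ in $n$ variables over a
field $E$, then the form $\sum_{j=0}^5s^j\Psi(\mathbf x_j)$ in $6n$
variables is anisotropic over $E(s)$. Indeed, its nonzero summands have
$s$-adic valuations which are distinct modulo $6$. Starting from $\Phi$,
we obtain an anisotropic form of degree $6$ over $K_i$ in
$9\cdot6^{i-1}>6^i$ variables.
\end{proof}

\section{Concluding remarks}

\subsection{How far $K$ is from being $C_1$}
The residue field $k$ of Lemma \ref{closed} is itself $C_1$. To see
this, let $V$ be a smooth projective rationally connected $k$-variety. A
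morphism $V\to T_k$ would be constant, and its image would be a
$k$-point of $T$. So $k(V)$ is admissible, $V(k)$ is nonempty, and Lemma
\ref{HX} applies. As $K$ has transcendence degree $1$ over $k$, it is
$C_2$. Likewise the field $K_i$ of Theorem \ref{higher} is $C_{i+1}$.

Moreover, $K$ satisfies the $C_1$ condition in degrees $2$ and $3$. In
degree $2$, this holds because $K$ has cohomological dimension at most
$1$, by \cite{Se}. In degree $3$, it holds because a cubic form with a
nontrivial zero in a quadratic extension has one in the ground field.

\subsection{Rationally connected varieties}
The hypersurface $\Phi=0$ is a smooth Fano variety of dimension $7$. So
Theorem \ref{main} also shows that the existence of rational points on
all smooth projective rationally connected varieties does not descend
from $K(\sqrt{-1})$ to a nonreal field $K$. The theorems of \cite{Be}
and \cite{Wu} on nonreal function fields over $\R$ are therefore not
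special cases of a descent principle for all nonreal fields.

\subsection{What is not treated}
The prime $2$ enters our argument through \eqref{two}, and Proposition
\ref{weil} needs $[l:k]$ to be even. We do not know whether the $C_1$
property descends along extensions of odd degree. Characteristic zero is
needed for resolution of singularities and for the theorems quoted from
\cite{Ko} and \cite{HX}, and we make no claim in positive
characteristic.

\end{document}
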